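\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Exact Solitons With Strong Nonlinearity Management}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that solitons of the averaged equation for strong nonlinearity management are limits of exact breathers of the trapped Gross--Pitaevskii equation. Every nondegenerate soliton, of any amplitude and at any management strength, has an exact counterpart that stays close to it for all time. This holds for all small periods outside a set whose measure vanishes faster than any prescribed power. Conversely, bounded families of breathers can only converge to solutions of the Hamiltonian averaged equation. The results cover bright and dark matter-wave solitons in one dimension, and condensates of arbitrarily large mass in two and three dimensions.
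\end{abstract}

\maketitle

{\it Introduction}. Light beams in layered media and dilute Bose--Einstein condensates (BECs) share a common model, the nonlinear Schr\"odinger (NLS) or Gross--Pitaevskii (GP) equation \cite{sulem}:
\begin{equation}\label{GP}
iu_t=-\Delta u+V(x)u+\Gamma(t)|u|^2u,\qquad x\in\R^d .
\end{equation}
Here $V$ is the trap and $\Gamma$ measures the interaction. A Feshbach resonance allows $\Gamma$ to be varied periodically \cite{KTFM}. The management is called {\em strong} when
\begin{equation}\label{Gamma}
\Gamma(t)=\gamma_0+\epsilon^{-1}\gamma(t/\epsilon),\qquad 0<\epsilon\ll1,
\end{equation}
where $\gamma$ has unit period and zero mean.

If such a variation is placed in the dispersion coefficient, it is removed by a linear unitary transformation, and averaging is justified on finite time intervals \cite{DM}. For nonlinearity management, a finite-time averaging theorem was proved by Cazenave and Scialom \cite{CS} when the amplitude of $\Gamma$ stays {\em bounded}. The limit is then the usual NLS equation.

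For the strong regime (\ref{Gamma}), Pelinovsky, Kevrekidis and Frantzeskakis \cite{PKF} derived a local averaged equation and compared its trapped solitons with simulations of (\ref{GP}). That equation was later replaced by a Hamiltonian one \cite{PKFZ,ZP}, whose energy was shown to prevent collapse \cite{KPS}. These derivations are formal. They also leave out a large effect: the drive resonates parametrically with waves of wavenumber $\sim\epsilon^{-1/2}$, which is the mechanism behind Faraday patterns and matter-wave jets \cite{jets}. Resonant radiation can drain a soliton even under weak management \cite{CKP}, and closed-form breathers rely on specially tuned coefficients \cite{tuned}. It is therefore not evident that (\ref{GP})--(\ref{Gamma}) has any permanent solution resembling an averaged soliton.

We prove that it does. In comparison with \cite{PKF,PKFZ,ZP}, we obtain exact solutions of the full equation, with error bounds of every order. In comparison with \cite{CS}, the amplitude of $\Gamma$ diverges and the bounds hold for all $t\in\R$. The proof is a Newton scheme in the tradition of Craig, Wayne and Bourgain \cite{CW}, and it borrows the use of eigenvalue monotonicity from Berti and Bolle \cite{BB}. Those works treat small perturbations. Large solutions driven by fast forces were constructed for fluid equations in \cite{fluids}, where the force is additive. Here the drive multiplies the nonlinearity, and it is not small on the resonant modes.

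The contribution has a mathematical and a physical side. Mathematically, Proposition 1 and Theorem 1 identify the averaged solitons as the limits of exact breathers. Physically, Theorem 2 addresses the question of existence domains raised in \cite{PKF}: no management strength rules out bright or dark breathers.

\medskip
{\it Derivation of the averaged equation}. Let $\gamma\not\equiv0$ be smooth on $\T=\R/\mathbb{Z}$, with zero mean. Let $\nu$ be its zero-mean primitive, and let $\sigma=(\int_0^1\nu^2d\tau)^{1/2}$. A constant added to $V$ only shifts the frequency. With $\langle x\rangle=(1+|x|^2)^{1/2}$, we assume one of the following:
\begin{itemize}
\item[(A)] $d=1$, $V$ is smooth, $c\langle x\rangle^2\le V\le C\langle x\rangle^{C}$, and $|V^{(k)}|\le C_kV$ for all $k$;
\item[(B)] $d\in\{2,3\}$ and $V=1+\sum_i\Omega_i^2x_i^2$, where the $\Omega_i>0$ have rational ratios.
\end{itemize}
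Case (A) includes the parabolic trap of \cite{PKF}, with or without an optical lattice. Case (B) includes the three-dimensional cigar with the frequency ratio $100$ quoted there.

We regard complex functions as vectors in real Hilbert spaces. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\R^d)$ or to $X=L^2(\R^d\times\T)$. The operator $H=-\Delta+V$ has domain $\cD=\{f\in W^{2,2}:Vf\in L^2\}$, normed by $\|Hf\|$. The inequality $\|f\|_\infty\le C\|f\|^{1-d/4}\|f\|_{W^{2,2}}^{d/4}$ on unit balls gives
\begin{equation}\label{weight}
|f(x)|\le Cw(x)\|Hf\|,\qquad w(x)=\langle x\rangle^{d/2-2}.
\end{equation}

A {\em breather} is a solution $u=e^{-i\lambda t}U(x,\tau)$, $\tau=t/\epsilon$, with $U$ of unit period in $\tau$. It satisfies
\begin{equation}\label{breather}
A(U)+\epsilon B_0(U)=0,\qquad A(U)=-iU_\tau+\gamma|U|^2U,\qquad B_0(U)=(H-\lambda)U+\gamma_0|U|^2U .
\end{equation}
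The solutions of $A(U)=0$ are $U=\Phi(\phi):=e^{-i\nu(\tau)|\phi|^2}\phi$, where $\phi=\phi(x)$ is arbitrary. Averaging the energy of $\Phi(\phi)$ over $\tau$ gives, as in \cite{PKFZ,ZP},
\begin{equation}\label{energy}
\cE_\lambda(\phi)=\int\Big(|\nabla\phi|^2+(V-\lambda)|\phi|^2+\frac{\gamma_0}{2}|\phi|^4+\sigma^2|\phi|^2\big|\nabla|\phi|^2\big|^2\Big)dx .
\end{equation}
Its critical points solve the stationary averaged equation
\begin{equation}\label{avg}
(H-\lambda)\phi+\gamma_0|\phi|^2\phi-\sigma^2\Big(\big|\nabla|\phi|^2\big|^2+2|\phi|^2\Delta|\phi|^2\Big)\phi=0 .
\end{equation}

The derivative $S=\Phi'(\phi)$ acts by
\[
S\eta=e^{-i\nu|\phi|^2}\big(\eta-2i\nu\,{\rm Re}(\bar\phi\eta)\,\phi\big).
\]
At each $(x,\tau)$ it is a real $2\times2$ matrix of determinant one, so $S^TiS=i$. We write $S^*f=\int_0^1S^Tf\,d\tau$. By the chain rule, (\ref{avg}) is the equation $S^*B_0(\Phi(\phi))=0$. No other limit equation is possible.

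\medskip\noindent
{\bf Proposition 1.} {\it Let $U^n$ solve (\ref{breather}) with $\epsilon=\epsilon_n\to0$, and let $(U^n)$ be bounded in $C(\T;\cD)$. Then a subsequence converges uniformly to $\Phi(\phi)$, where $\phi\in\cD$ solves (\ref{avg}).}

\smallskip\noindent
{\it Proof.} By (\ref{breather}), $U^n_\tau$ is bounded in $C(\T;L^2)$. Since $\cD$ is compactly embedded in $L^2\cap L^\infty$, a subsequence converges in $C(\T;L^2\cap L^\infty)$ and weakly in $L^2(\T;\cD)$. The limit solves $A(U)=0$, so it equals $\Phi(\phi)$.

Put $v^n=e^{i\nu|U^n|^2}U^n$, and let $S_n$ be the matrix $S$ evaluated at $v^n$. Then $A(U^n)=-iS_nv^n_\tau$, so $S_n^TA(U^n)=-iv^n_\tau$ has zero mean in $\tau$. Hence $\int_0^1S_n^TB_0(U^n)d\tau=0$. We can pass to the limit because $S_n\to S$ uniformly and $B_0(U^n)$ converges weakly. $\square$

\medskip
For real $\phi$ and $d=1$, the stationary equation of \cite{PKF} differs from (\ref{avg}) by the term $\sigma^2\phi(\phi^4)''$. This term vanishes identically only for $\phi=0$, since $\phi$ decays. Proposition 1 thus confirms the correction made in \cite{PKFZ}.

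We turn to the opposite direction. A {\em soliton} is a nonzero Schwartz solution of (\ref{avg}). Let $\cL$ be the linearization of (\ref{avg}) at a soliton $\phi$, that is, the Hessian of $\frac12\cE_\lambda$. We call $\phi$ {\em nondegenerate} if $\ker\cL=\R\,i\phi$. If $V$ is even in $x_1$ and $\phi$ is even or odd in $x_1$, we require this only among functions of the same parity. All function spaces below are then restricted to that parity.

Fix a nondegenerate soliton and let $U_0=\Phi(\phi)$. To fix the phase, set $Z=i\int_0^1U_0\,d\tau$. This function does not vanish where $|\phi|$ is small and nonzero. Moreover, $\langle U_0,Z\rangle=0$ and $\langle iU_0,Z\rangle=\|Z\|^2>0$. We replace (\ref{breather}) by
\begin{equation}\label{F}
F_\epsilon(U):=A(U)+\epsilon B(U)=0,\qquad B(U)=B_0(U)+\langle U,Z\rangle Z .
\end{equation}
Pairing (\ref{F}) with $iU$ gives $\langle U,Z\rangle\langle Z,iU\rangle=0$. Therefore every solution of (\ref{F}) near $U_0$ has $\langle U,Z\rangle=0$ and solves (\ref{breather}).

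The Hessian of $\frac12\cE_\lambda+\frac12\langle\Phi(\cdot),Z\rangle^2$ at $\phi$ is $\cL_Z=\cL+\langle\cdot,z\rangle z$, where $z=S^*Z$. Since $\langle i\phi,z\rangle=\|Z\|^2$, pairing $\cL_Z\eta=0$ with $i\phi$ gives $\langle\eta,z\rangle=0$, and then $\eta=0$. The operator $\cL$ is strongly elliptic and differs from $H-\lambda$ by a differential operator with Schwartz coefficients. Hence $\cL_Z$ is self-adjoint on $\cD$, with compact resolvent and trivial kernel. By the usual weighted elliptic estimates, it is a bijection of the Schwartz class.

\medskip\noindent
{\bf Lemma 1.} {\it Equation (\ref{F}) has a formal solution $\sum_{n\ge0}\epsilon^nU_n$ with coefficients in the Schwartz class on $\R^d\times\T$. Put $A_0=A'(U_0)$ and $L_1=B'(U_0)+A''(U_0)[U_1,\cdot\,]$. Then}
\begin{equation}\label{reduce}
S^TA_0S=-i\partial_\tau,\qquad S^*L_1S\eta=\cL_Z\eta\quad\mbox{\it for }\eta=\eta(x).
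\end{equation}

\noindent
{\it Proof.} Differentiating $A(\Phi(\phi))=0$ once and twice gives
\begin{equation}\label{diff}
A_0S\eta=0,\qquad A''(U_0)[S\eta,S\eta']=-A_0\Phi''[\eta,\eta'].
\end{equation}
The first identity implies $A_0(Sg)=-iSg_\tau$ for $g=g(x,\tau)$, and hence the first formula in (\ref{reduce}). Thus $A_0h=f$ is solvable exactly when $S^*f=0$. By (\ref{avg}), we can solve $A_0U_1=-B(U_0)$.

Both $A$ and $B$ are gradients. For any such $U_1$, symmetry and (\ref{diff}) give
\[
\langle A''(U_0)[U_1,S\eta],S\eta'\rangle=-\langle A_0\Phi''[\eta,\eta'],U_1\rangle=\langle\Phi''[\eta,\eta'],B(U_0)\rangle .
\]
Adding $\langle B'(U_0)S\eta,S\eta'\rangle$ yields the Hessian $\langle\cL_Z\eta,\eta'\rangle$. This proves the second formula.

Suppose that a polynomial in $\epsilon$ solves (\ref{F}) up to $\epsilon^{n+1}f+O(\epsilon^{n+2})$, with $n\ge1$. Adding $\epsilon^nS\eta+\epsilon^{n+1}h$ changes $f$ into $f+L_1S\eta+A_0h$. For $n=1$ there is also the term $\frac12A''(U_0)[S\eta,S\eta]$, which lies in the range of $A_0$ by (\ref{diff}). We choose $\eta=-\cL_Z^{-1}S^*f$, and then choose $h$ to cancel what remains. Induction on $n$ completes the proof. $\square$

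\medskip
Our main result is that this series describes exact solutions.

\medskip\noindent
{\bf Theorem 1.} {\it Assume (A) or (B), let $\gamma_0\in\R$, and let $\phi$ be a nondegenerate soliton with frequency $\lambda$. For every integer $K\ge2$ there are constants $C,\epsilon_0>0$ and a set $\mathcal N$ with
\[
|\mathcal N\cap(0,\delta)|\le C\delta^K\qquad(0<\delta<\epsilon_0)
\]
such that, for each $\epsilon\in(0,\epsilon_0)\setminus\mathcal N$, equation (\ref{GP})--(\ref{Gamma}) has a breather $u=e^{-i\lambda t}U(x,t/\epsilon)$ with
\begin{equation}\label{main}
\Big\|U-\sum_{n<K}\epsilon^nU_n\Big\|_{C^K(\T;\cD)}\le C\epsilon^K .
\end{equation}
In particular,}
\[
\sup_{t\in\R}\ \sup_{x\in\R^d}\Big|u(x,t)-e^{-i\lambda t-i\nu(t/\epsilon)|\phi(x)|^2}\phi(x)\Big|\le C\epsilon .
\]

Neither $\phi$ nor $\sigma$ has to be small. Before proving the theorem, we show that it applies to the solitons of physical interest.

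\medskip
{\it Solitons in BECs}. For a real soliton, $\cL$ splits into an operator $\cL_+$ on real parts and an operator $\cL_-$ on imaginary parts. The first is a scalar elliptic operator with principal part $-\nabla\cdot p\nabla$, where $p=1+4\sigma^2\phi^4$. The second is a Schr\"odinger operator with $\cL_-\phi=0$. If $\phi>0$, then $\phi$ is the ground state of $\cL_-$, and nondegeneracy means $\ker\cL_+=0$. The same holds in the odd class if $\phi>0$ for $x_1>0$.

\medskip\noindent
{\bf Theorem 2.} {\it Let $\sigma>0$ be arbitrary.

(i) Assume (A) or (B), $V\ge\Omega^2|x|^2$ with $\Omega>0$, and $\gamma_0>-2d\sigma\Omega$. For almost every $\lambda$ above the lowest eigenvalue of $H$, there is a positive nondegenerate soliton. If $V$ is even in $x_1$, then for almost every $\lambda$ above the lowest odd eigenvalue there is a nondegenerate dark soliton, odd in $x_1$ and positive for $x_1>0$. In both cases the mass $\|\phi\|^2$ tends to infinity with $\lambda$.

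(ii) Let $d=1$, $V=1+\Omega^2x^2$ and $\gamma_0\ne0$. For every $\alpha>0$ there is a positive even soliton with $\phi(0)=\alpha$. It is nondegenerate for all $\alpha$ outside a discrete subset of $(0,\infty)$.}

\smallskip\noindent
{\it Proof.} We use the dual variable $y=\int_0^\phi(1+4\sigma^2\xi^4)^{1/2}d\xi$ of \cite{CJ}. For real $\phi$, equation (\ref{avg}) becomes
\begin{equation}\label{dual}
\Delta y=qy,\qquad q=(V-\lambda+\gamma_0\phi^2)\theta,\qquad \theta=\frac{\phi}{y\sqrt p}\in\big[p^{-1},p^{-1/2}\big].
\end{equation}

(i) Let $\mathcal Q=\int(p|\nabla\phi|^2+V\phi^2)$. Integration by parts gives
\[
d\sigma\Omega\int\phi^4\le4\sigma\Omega\,\|x\phi\|\,\|\phi^2\nabla\phi\|\le\mathcal Q .
\]
Hence $\cE_\lambda\ge c(\mathcal Q+\int\phi^4)-\lambda\|\phi\|^2$ for some $c>0$. As $V$ is confining, the last term is absorbed up to a constant. The form domain of $H$ is compactly embedded in $L^2\cap L^4$, and $\int p|\nabla\phi|^2=\|\nabla y\|^2$ is weakly lower semicontinuous. Thus $\cE_\lambda$ attains its minimum $\cE_*(\lambda)$ over real functions, or over real odd functions.

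The minimum is negative in the stated range of $\lambda$. We may take the minimizer nonnegative, on the half-space in the odd case. It solves (\ref{dual}), where $q$ is locally bounded and bounded below because $\phi^2\theta\le1/(2\sigma)$. So $y$ is smooth, strictly positive on the same region, and tends to zero at infinity. Then $q\to\infty$, and $\phi$ is a Schwartz function. Testing with fixed functions of large mass shows that $\cE_*(\lambda)/\lambda\to-\infty$. Since $\cE_*(\lambda)\ge-\lambda\|\phi\|^2$, the mass diverges.

The function $\cE_*$ is concave, so it has a second-order Taylor expansion at almost every $\lambda$. Fix such a $\lambda$ and suppose that $\cL_+\eta=0$. For each $\kappa\in\R$, expand
\[
\cE_*(\lambda+\kappa t)\le\cE_{\lambda+\kappa t}(\phi+t\eta)
\]
at $t=0$. The first-order terms must agree, and the second-order terms give $\frac12\cE_*''(\lambda)\kappa^2\le-2\kappa\langle\phi,\eta\rangle$. This holds for all $\kappa$ only if $\langle\phi,\eta\rangle=0$. But $\cL_+\ge0$, so a nonzero $\eta$ would be a ground state and have one sign where $\phi>0$. Hence $\eta=0$.

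(ii) First, a positive even soliton decreases for $x>0$. Otherwise there are points $0\le x'<x''$ with $\phi'(x')=0$, $\phi(x'')=\phi(x')$, and $\phi>\phi(x')$ between them. Multiplying (\ref{avg}) by $2\phi'$ and integrating would give
\[
(p\phi'^2)(x'')=-\int_{x'}^{x''}V'\big(\phi^2-\phi(x')^2\big)dx<0 .
\]
Thus $\zeta=-\phi'\ge0$ for $x>0$. Since $\cL_+\zeta=V'\phi>0$ there, $\zeta$ is strictly positive.

Next, the map $(\eta,\kappa)\mapsto(\cL_+\eta-\kappa\phi,\eta(0))$ is injective on even $\eta\in\cD$. A kernel element has $\eta(0)=\eta'(0)=0$, so $\kappa=0$ implies $\eta=0$. If $\kappa=1$, then $\eta''(0)<0$. The Wronskian $\mathcal W=p(\eta'\zeta-\eta\zeta')$ satisfies
\[
\mathcal W(0)=0,\qquad \mathcal W'=-\zeta\phi+V'\phi\eta .
\]
As long as $\eta<0$, the function $\mathcal W$ is negative and decreasing, and so is $\eta/\zeta$. Hence $\eta<0$ for all $x>0$, and $\mathcal W$ cannot tend to zero. This contradicts decay.

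The injective map is Fredholm of index zero. By the implicit function theorem, positive even solitons lie on local analytic curves $(\phi(\alpha),\lambda(\alpha))$. Positivity persists along them, because the lowest eigenvalue of $\cL_-$ is simple. One such curve bifurcates from the lowest eigenvalue $E_0$ of $H$ \cite{CR}, with $\lambda=E_0+c\gamma_0\alpha^2+O(\alpha^4)$ and $c>0$.

For bounded $\alpha$, the inequality $\phi''(0)\le0$ bounds $\lambda$ from below. Sturm comparison in (\ref{dual}) bounds $\lambda$ from above, since $y$ has no zeros. Equation (\ref{dual}) then gives uniform exponential decay and compactness in $\cD$. The curve therefore continues to all $\alpha>0$.

Finally, an even null vector $\eta\ne0$ of $\cL_+$ has $\eta(0)\neq0$. By injectivity, $(\eta,0)$ is then tangent to the curve, so $\lambda'(\alpha)=0$. The analytic function $\lambda'$ is not identically zero, and its zeros are isolated. $\square$

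\medskip
Together with Theorem 1, part (ii) gives exact bright breathers for every $\gamma_0<0$ and every management strength. Part (i) gives exact Thomas--Fermi and dark breathers for every $\gamma_0\ge0$. In particular, the threshold found for dark solitons in \cite{PKF} does not restrict the full equation as $\epsilon\to0$. This agrees with the computations for the averaged equation in \cite{PKFZ}. For $d=2,3$ and $-2d\sigma\Omega<\gamma_0<0$, we obtain non-collapsing breathers of arbitrarily large mass in a condensate that is attractive on average.

\medskip
{\it Exact Results}. We now prove Theorem 1. Write $U=\sum_j\hat U_j(x)e^{-2\pi ij\tau}$. Let $P_N$ be the projection on the harmonics $|j|\le N$, let $Q_N=1-P_N$, and put
\[
\|U\|_s=\sum_j\langle j\rangle^s\|H\hat U_j\| .
\]
For integer $s$, this norm controls that of $C^s(\T;\cD)$. The linearization of (\ref{F}) is
\begin{equation}\label{L}
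L=F_\epsilon'(U)=D+T+\epsilon\langle\cdot,Z\rangle Z,\qquad Th=(\gamma+\epsilon\gamma_0)\big(2|U|^2h+U^2\bar h\big),
\end{equation}
where $D$ acts on the $j$th harmonic as $D_j=\epsilon(H-\lambda)-2\pi j$. The rank-one term involves only $j=0$. The truncation $L_N=P_NLP_N$ is self-adjoint on $P_NX$ and has compact resolvent.

Throughout, $\epsilon\in[\delta,2\delta]$, $N\ge\delta^{-300}$ and $\beta=1/50$. Constants are independent of $\delta$ and $N$, and $\delta$ is small in terms of them. The symbol $O(N^{-\infty})$ denotes a quantity bounded by $C_kN^{-k}$ for every $k$. Dots denote derivatives in $\epsilon$.

Since $T$ is not small, we cannot invert $L_N$ by perturbing $D$. Instead, we show that its small eigenvalues move quickly with $\epsilon$.

\medskip\noindent
{\bf Lemma 2.} {\it Let $U=U(\epsilon)$ be a $C^1$ family in $L^\infty$, defined on a subinterval of $[\delta,2\delta]$, with
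\[
\|U-U_0-\epsilon U_1\|_\infty\le C\epsilon^2,\qquad\|\dot U\|_\infty\le C .
\]
Then $\|L_N^{-1}\|\le N^{19}$ outside at most $N^5$ intervals of length at most $2N^{-19}$.}

\smallskip\noindent
{\it Proof.} Fix $\Lambda>0$. We claim that, for small $\delta$,
\begin{equation}\label{claim}
L_N\chi=\mu\chi,\quad\|\chi\|=1,\quad|\mu|\le\delta^2\quad\Longrightarrow\quad\langle H\chi,\chi\rangle\ge\Lambda .
\end{equation}
Suppose that this fails along a sequence with $\delta\to0$. Then $H^{1/2}\chi$ is bounded in $X$. By the eigenvalue equation, so is $H^{-1/2}\chi_\tau$. A subsequence therefore converges strongly in $X$ to some $\chi_*$ of norm one.

For each fixed Schwartz function $g(x,\tau)$, we have $LP_Ng=A_0g+\epsilon L_1g+O(\epsilon^2)$ in $X$. Thus
\[
\langle\chi,A_0g+\epsilon L_1g\rangle=O(\epsilon^2).
\]
In the limit, $\langle\chi_*,A_0g\rangle=0$. By (\ref{reduce}), $\chi_*=S\eta$ with $\eta\in L^2(\R^d)$. Now take $g=S\eta'$ with $\eta'=\eta'(x)$, so that $A_0g=0$, and divide by $\epsilon$. This gives $\langle\eta,\cL_Z\eta'\rangle=0$ for every Schwartz $\eta'$. Hence $\eta=0$, a contradiction. This proves (\ref{claim}).

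By (\ref{L}), $\dot L_N\ge H-C'$ on $P_NX$. Choose $\Lambda=C'+1$. The ordered eigenvalues $\mu_l(\epsilon)$ are locally Lipschitz by the min--max principle. By first-order perturbation theory \cite{Kato}, at almost every $\epsilon$ we have $\dot\mu_l=\langle\dot L_N\chi,\chi\rangle$ for some normalized eigenvector $\chi$. Thus $\dot\mu_l\ge1$ almost everywhere on the set where $|\mu_l|\le\delta^2$. Each eigenvalue crosses this band at most once. Hence $\{|\mu_l|<N^{-19}\}$ is an interval of length at most $2N^{-19}$.

Finally, $L_N\ge\delta H-CN$, and $H$ has $O(E^d)$ eigenvalues below $E$. At most $CN(N/\delta)^d\le N^5$ indices $l$ can therefore contribute. $\square$

\medskip
A bound in $X$ alone does not stop a Newton correction from spreading up to the truncation edge. To stop it, we use the fact that highly excited trap modes have little weight near the soliton. Call a harmonic $j$ {\em regular} if $D_j$ is invertible and
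\begin{equation}\label{regular}
\|wD_j^{-1}w\|\le N^{-\beta}.
\end{equation}

\noindent
{\bf Lemma 3.} {\it Let $N/8\le|j|\le N$. Then $j$ is regular for all $\epsilon\in[\delta,2\delta]$ outside at most $N^2$ intervals of total length at most $N^{-2\beta}$.}

\smallskip\noindent
{\it Proof.} For negative $j$ we have $D_j\ge N/8$, which suffices. Let $j>0$. Denote the distinct eigenvalues of $H$ by $E_n$ and its eigenprojections by $\Pi_n$, and put $a_n=\|w\Pi_nw\|$. In both cases (A) and (B), at most $CE$ of the $E_n$ lie below $E$. We first show that
\begin{equation}\label{dos}
\sum_{E_n\le E}a_n\le CE^{11/12}.
\end{equation}

In case (A), $w\in L^2$ and $a_n=\|we_n\|^2$, where $e_n$ is the normalized eigenfunction. Since $V\ge0$, the heat kernel of $H$ is dominated by the free one. Hence
\[
\sum_{E_n\le E}e_n(x)^2\le e\cdot e^{-H/E}(x,x)\le CE^{1/2},
\]
and (\ref{dos}) follows.

In case (B), the $E_n$ lie in an arithmetic progression, so it suffices to prove $a_n\le CE_n^{-1/12}$. Expand $g\in{\rm Ran}\,\Pi_n$ in products of Hermite functions. For large $E_n$, each product has degree at least $cE_n$ in some variable $x_i$. Split $g=\sum_ig^{(i)}$ accordingly. Distinct products with the same eigenvalue differ in a variable other than $x_i$, so they remain orthogonal on the slab $|x_i|\le R$. The normalized Hermite function of degree $k\ge1$ is bounded by $Ck^{-1/12}$ \cite{Szego}. Since $w^2\le\langle x\rangle^{-1}$, we get
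\[
\|wg^{(i)}\|^2\le C\big(RE_n^{-1/6}+R^{-1}\big)\|g^{(i)}\|^2 .
\]
The choice $R=E_n^{1/12}$ completes the proof of (\ref{dos}).

Now $D_j=\epsilon(H-E)$, where $E=\lambda+2\pi j/\epsilon$. Put $E_*=7N/\delta$. Then $0<E\le E_*$ and $|dE/d\epsilon|\ge cE_*/\delta$. Moreover,
\[
\|w(H-E)^{-1}w\|\le\Sigma(E)+E_*^{-1},\qquad\Sigma(E)=\sum_{E_n\le2E_*}\frac{a_n}{|E-E_n|}.
\]
The intervals $|E-E_n|<1/E_*$ have bounded total length. By (\ref{dos}), the integral of $\Sigma$ over the rest of $[0,E_*]$ is at most $CE_*^{11/12}\log E_*$. Chebyshev's inequality shows that $\Sigma>E_*^{-1/40}$ only for a set of $\epsilon$ of measure at most
\[
C\delta E_*^{-7/120}\log E_*\le N^{-2\beta}.
\]
Since $\Sigma$ is convex between its poles, this set consists of at most $CE_*\le N^2$ intervals. Outside it, $\|wD_j^{-1}w\|\le2\delta^{-1}N^{-1/40}\le N^{-\beta}$. $\square$

\medskip
We do not need to locate all the resonant harmonics. A fixed number of thin layers of regular harmonics is enough. Set
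\[
s=\max(K,1050),\qquad b=s+100,\qquad J_i=N/4+iN^{4/5}\quad(0\le i\le b).
\]
The {\em barriers} are the sets $\{j:\big||j|-J_i\big|\le N^\beta\}$, $1\le i\le b$.

\medskip\noindent
{\bf Lemma 4.} {\it Suppose that $U=P_{N^{2/3}}U$, $\|U\|_s\le C$ and $\|L_N^{-1}\|\le N^{19}$, and that all harmonics in the barriers are regular. If $h\in P_NX$ solves $L_Nh=f$ with $f=P_{N/4}f$, then}
\[
\|Q_NTh\|\le CN^{-b}\|h\| .
\]

\noindent
{\it Proof.} By (\ref{weight}), $T=w\tilde Tw$, where each of the two coefficients $c(x,\tau)$ of $\tilde T$ satisfies $\sum_j\langle j\rangle^s\|\hat c_j\|_\infty\le C$. Put $r=N^\beta/(s+1)$. Split $\tilde T=T_1+T_2+T_3$ according to whether the harmonic of the coefficient has modulus at most $r$, in $(r,N^{3/4}]$, or above $N^{3/4}$. Then
\[
\|T_1\|\le C,\qquad\|T_2\|\le Cr^{-s}\le CN^{-21},\qquad\|T_3\|=O(N^{-\infty}).
\]
The last bound holds because $\gamma$ is smooth and $U$ has no harmonics above $N^{2/3}$. The operators $T_1$ and $T_2$ change $|j|$ by at most $r$ and $N^{3/4}$, respectively.

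Let $t_i=\|Q_{J_i}h\|$, and fix $i\ge1$. For $1\le l\le s+1$, let $g_l$ be the norm of the part of $wh$ with $\big||j|-J_i\big|\le lr$. Put
\[
\rho=N^{-21}t_{i-1}+N^{-b-21}\|h\| .
\]
In the barrier, the equation for $h$ reads $w\hat h_j=-wD_j^{-1}w\,\widehat{(\tilde Twh)}_j$. Since $J_i-N^\beta-N^{3/4}>J_{i-1}$, condition (\ref{regular}) gives
\[
g_l\le CN^{-\beta}(g_{l+1}+\rho)\quad(1\le l\le s),\qquad g_{s+1}\le t_{i-1}.
\]
As $s\beta\ge21$, iteration yields $g_1\le C\rho$.

Because $Q_{J_i}f=0$, we have
\[
L_NQ_{J_i}h=P_Nw[\tilde T,Q_{J_i}]wh .
\]
The commutator with $T_1$ acts only on harmonics with $\big||j|-J_i\big|\le r$. The commutator with $T_2$ acts only on harmonics with $|j|>J_{i-1}$. The right side therefore has norm at most $C\rho$, and
\[
t_i\le CN^{19}\rho\le N^{-1}t_{i-1}+N^{-b-1}\|h\| .
\]
Consequently $t_b\le2N^{-b}\|h\|$. Since $J_b+N^{3/4}<N$, we conclude that $\|Q_NTh\|\le Ct_b+\|T_3\|\,\|h\|\le CN^{-b}\|h\|$. $\square$

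\medskip\noindent
{\it Proof of Theorem 1.} Let $N_0=\delta^{-50K-300}$ and $N_{k+1}=N_k^{3/2}$. Let $W=\sum_{n\le M}\epsilon^nU_n$, where $M>\frac32b(50K+300)$. We construct decreasing sets $I_k\subset[\delta,2\delta]$, each a union of at most $N_k^{18}$ intervals. On $I_k$ we construct functions $U^k=P_{N_k}U^k$, smooth in $\epsilon$ on each interval, such that
\begin{equation}\label{ind}
\|F_\epsilon(U^k)\|\le N_{k+1}^{-b},\qquad\|U^k-W\|_s+\|\dot U^k-\dot W\|_0\le2\sum_{l\le k}N_l^{-1},\qquad\|\ddot U^k\|_0\le N_k^{69}.
\end{equation}
By Lemma 1, we can start with $I_0=[\delta,2\delta]$ and $U^0=P_{N_0}W$. The middle bound in (\ref{ind}) supplies the bounds on $U$ required in Lemmas 2 and 4, with constants that depend only on $W$.

Suppose that step $k$ is complete. Write $N=N_{k+1}$ and $U=U^k$, so that $I_k$ has at most $N^{12}$ components. We remove three sets of parameters:
\begin{itemize}
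\item the intervals given by Lemma 2 on each component, of total length at most $2N^{-2}$;
\item the intervals given by Lemma 3 for the $O(N^\beta)$ harmonics in the barriers, of total length at most $CN^{-\beta}$;
\item the remaining components shorter than $N^{-70}$.
\end{itemize}
The first two removals leave at most $N^{18}$ components, so the third costs at most $N^{-52}$. The resulting set $I_{k+1}$ satisfies $|I_k\setminus I_{k+1}|\le CN^{-\beta}$. On it, define
\[
f=-P_{N/4}F_\epsilon(U),\qquad h=L_N^{-1}f,\qquad U^{k+1}=U+h .
\]

For any $g\in P_NX$, the formula (\ref{L}) gives $\epsilon\|HL_N^{-1}g\|\le\|g\|+CN\|L_N^{-1}g\|$. The Cauchy--Schwarz inequality in $j$ then gives
\begin{equation}\label{inv}
\|L_N^{-1}g\|_0\le N^{21}\|g\| .
\end{equation}
Thus $\|h\|\le N^{19-b}$, $\|h\|_0\le N^{21-b}$ and $\|h\|_s\le N^{-1}$. Taylor's formula shows that
\[
F_\epsilon(U+h)=Q_{N/4}F_\epsilon(U)+Q_NTh+O\big(\|h\|_0\|h\|\big)\quad\mbox{in }X .
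\]
The first term equals $Q_{N/4}(\gamma|U|^2U)$, which is $O(N^{-\infty})$. Lemma 4 bounds the second. The new residual is therefore at most $CN^{40-2b}\le N^{-3b/2}=N_{k+2}^{-b}$.

It remains to control the derivatives in $\epsilon$. By (\ref{ind}), $\|\ddot U\|_0\le N^{46}$, so $\|\dot f\|\le CN$ and $\|\ddot f\|\le CN^{47}$. As maps from the norm $\|\cdot\|_0$ to $X$, the operators $\dot L_N$ and $\ddot L_N$ are bounded by $C$ and $CN^{46}$. Differentiating $L_Nh=f$ twice and using (\ref{inv}) gives the crude bounds
\[
\|\dot h\|_0\le CN^{22},\qquad\|\ddot h\|_0\le CN^{68}.
\]
Every component of $I_{k+1}$ has length at least $N^{-70}$. Taylor's formula in $\epsilon$ therefore improves the first bound to
\[
\|\dot h\|_0\le CN^{70}\sup\|h\|_0+CN^{-70}\sup\|\ddot h\|_0\le N^{-1}.
\]
This proves (\ref{ind}) at step $k+1$.

For $\epsilon\in\bigcap_kI_k$, the sequence $U^k$ converges in $\|\cdot\|_s$ to a solution $U$ of (\ref{F}), and hence of (\ref{breather}). It satisfies $\|U-W\|_s\le CN_0^{-1}\le C\epsilon^K$, which gives (\ref{main}). The excluded part of $[\delta,2\delta]$ has measure at most $C\sum_{k\ge1}N_k^{-\beta}\le C\delta^K$. Taking the union over dyadic $\delta$ defines $\mathcal N$. $\square$

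\medskip
{\it Conclusion}. We have shown that, in a trap, nondegenerate solitons of the Hamiltonian averaged equation are limits of exact breathers of the GP equation under strong nonlinearity management. The approximation is valid to every order and for all time, and bounded families of breathers have no limits other than solutions of (\ref{avg}). Bright and dark breathers exist at every management strength.

The theorem concerns existence and does not assert stability. In view of the parametric resonance \cite{jets}, we expect nearby initial data to depart from these breathers when $\epsilon$ is very small. It would be interesting to determine their Floquet spectrum, to decide whether the exceptional periods are really necessary, and to treat incommensurate traps in two and three dimensions.

\end{document}
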